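\documentclass[11pt]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\conv}{conv}

\title{On the number of balanced Radon partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $2d$ points in general position in $\R^d$.

In how many ways can they be split into two sets of $d$ points whose convex hulls meet?

We prove that a proportion $\frac12+O(d^{-1/6})$ of the splittings have this property, whatever the points are. This determines asymptotically the $d$-dimensional rectilinear crossing number of complete $d$-uniform hypergraphs, whose known bounds were exponentially far apart. The proof passes (via Gale transforms) to levels in arrangements of hemispheres. There we prove the generalized upper bound conjecture of Eckhoff, Linhart and Welzl in an averaged form, in all cases. We also prove the conjecture itself, for faces of every dimension, at each level $k<n/(d+2)$ of an arrangement of $n$ hemispheres in $\mathbb S^d$.
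\end{abstract}

\maketitle

\section{Introduction}

This paper answers, asymptotically, the following question.

\begin{quote}
If $X\subset\R^d$ consists of $2m$ points in general position, how many of the partitions of $X$ into two halves are Radon partitions?
\end{quote}

To be precise, $(A,X\setminus A)$ is a \emph{Radon partition} if $\conv(A)\cap\conv(X\setminus A)\ne\emptyset$, and it is \emph{balanced} if $|A|=m$. We study the proportion
$$b(X):=\binom{2m}{m}^{-1}\,\bigl|\{A\subset X : (A,X\setminus A)\text{ is a balanced Radon partition}\}\bigr|.$$
The total number of Radon partitions depends only on $m$ and $d$, but their sizes depend on $X$. Our first result says that $b(X)$ is nevertheless almost independent of $X$. We write $\Phi$ for the standard normal distribution function. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:balanced}
Let $1\le d\le 2m-2$ and let $X\subset\R^d$ be a set of $2m$ points in general position. Then,
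$$b(X)=\Phi\Bigl((m-d)\sqrt{2/m}\Bigr)+O(m^{-1/6}).$$
\end{theorem}

\subsection{Scope and related problems}
Theorem \ref{thm:balanced} settles a problem on crossing numbers, and its proof gives new results on levels in arrangements.

\subsubsection{Crossing numbers of hypergraphs}
In a \emph{$d$-dimensional rectilinear drawing} of the complete $d$-uniform hypergraph $K_n^d$, the vertices are $n$ points in general position in $\R^d$ and the hyperedges are the $(d-1)$-simplices that they span. Following Dey and Pach \cite{DP}, two hyperedges \emph{cross} if they have no common vertex and their relative interiors meet. Anshu and Shannigrahi \cite{AS} raised the problem of estimating

\begin{quote}
$\overline{cr}_d(K_n^d):=$ the least number of crossing pairs in a $d$-dimensional rectilinear drawing of $K^d_n$.
\end{quote}

The basic case is $n=2d$, for which they obtained the lower bound $\Omega(2^d\log d/\sqrt d)$. It was raised to $\Omega(2^d)$ by Anshu, Gangopadhyay, Shannigrahi and Vusirikala \cite{AGSV}, and to $\Omega(2^d\sqrt d)$ by Gangopadhyay and Shannigrahi \cite{GS}. All the lower bounds that we know of have the form $2^dd^{O(1)}$, while the upper bound is $O(4^d/\sqrt d)$. Theorem \ref{thm:balanced} closes this gap and gives the leading constant.

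\begin{corollary}\label{cor:crossing}
Let $n\ge 2d\ge4$. Then, every $d$-dimensional rectilinear drawing of $K_n^d$ has
$$\Bigl(\frac14+O(d^{-1/6})\Bigr)\binom{2d}{d}\binom{n}{2d}$$
crossing pairs. In particular, $\overline{cr}_d(K_{2d}^d)\sim 4^{d-1}/\sqrt{\pi d}$ as $d\to\infty$.
\end{corollary}

The \emph{maximum} number of crossing pairs, also considered in \cite{AGSV}, therefore has the same asymptotic value as the minimum.

\subsubsection{The conjecture of Eckhoff, Linhart and Welzl}
A \emph{configuration of rank $r$} is a sequence $V=(v_1,\dots,v_n)$ of $n>r$ vectors in $\R^r$, any $r$ of which are linearly independent. We always put
$$d=r-1\qquad\text{and}\qquad c=n-r.$$
The hemispheres $\{\xi:\langle v_e,\xi\rangle>0\}$ cut $\mathbb S^d$ into relatively open \emph{faces}. We call these the faces of $V$ and identify them with their sign vectors. For a face $\sigma$, let $p(\sigma)$, $q(\sigma)$ and $z(\sigma)$ be its numbers of positive, negative and zero entries. Then $\dim\sigma=d-z(\sigma)$, and $q(\sigma)$ is the \emph{level} of $\sigma$. The faces with $z(\sigma)=0$ are the \emph{topes}.

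Let $f_{s,\le k}(V)$ be the number of faces with $z(\sigma)=s$ and $q(\sigma)\le k$. For a point set, the cases $s=0$ and $s=d$ count $(\le k)$-sets and $(\le k)$-facets. The \emph{cyclic configuration} $C(n,r)$ consists of the vectors $(1,e,\dots,e^{r-1})$, $1\le e\le n$.

Eckhoff \cite{Eck}, Linhart \cite{Lin} and Welzl \cite{Wel} proposed an extension of McMullen's Upper Bound Theorem (UBT), which is the case $k=0$. We use the formulation of \cite{SW2}.

\begin{conjecture}\label{conj:ELW}
If $V$ is a configuration of $n$ vectors of rank $r$, $0\le s\le d$ and $0\le 2k<n-r$, then $f_{s,\le k}(V)\le f_{s,\le k}(C(n,r))$.
\end{conjecture}

For vertices, this holds when $r\le3$ \cite{AG,Peck} and for point sets in $\R^3$ \cite{Wel}, and Wagner \cite{Wag} proved it up to a factor $4$ in every rank. Streltsova and Wagner \cite{SW2} proved the conjecture for $n=r+3$. Its consequences for crossing numbers of simplicial complexes are discussed in \cite{HNS}.

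Our second result is that the conjectured inequalities become true, with no loss in the constant, once they are summed over the levels up to $k$.

\begin{theorem}\label{thm:convex}
Let $V$ be a configuration of $n$ vectors of rank $r$ and let $0\le s\le d$. Then,
$$\sum_{l=0}^{k}f_{s,\le l}(V)\le\sum_{l=0}^{k}f_{s,\le l}(C(n,r))\qquad\text{for every }k\ge0 .$$
Moreover, for every convex function $\varphi$, the sum of $\varphi(q(\sigma))$ over the faces with $z(\sigma)=s$ is maximized by $C(n,r)$.
\end{theorem}

Our third result removes the summation for a range of levels that is linear in $n$.

\begin{theorem}\label{thm:exact}
Conjecture \ref{conj:ELW} holds, for all $s$, whenever $n>(r+1)k$. In particular, it holds for $k\le1$, and it holds completely when $n\le r+4$.
\end{theorem}

We do not prove Conjecture \ref{conj:ELW} for the remaining values of $k$.

\subsubsection{The method}
Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in \cite{GMR} count the minimal Radon partitions induced by a colouring by turning them into facets of a Gale dual polytope and applying the UBT. Our argument has a similar outline. Balanced Radon partitions become topes in the \emph{middle} level of the Gale dual, so the UBT has to be replaced by Theorem \ref{thm:convex}. We apply that theorem to both sides of the duality, which turns upper bounds into two-sided estimates.

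We also use the $g$-matrix of Streltsova and Wagner \cite{SW1,SW2}. The numbers $H_{j,k}$ of Section \ref{sec:weights} are a cumulative spherical version of Mulmuley's $h$-matrix \cite{Mul,Wag}, and their upper bound for $j=0$ goes back to Clarkson \cite{Cla}. The complex of Section \ref{sec:bounded} comes from the cellular resolution of an oriented matroid ideal, due to Novik, Postnikov and Sturmfels \cite{NPS}. The new step is to restrict it to a product of two projective spaces, where its cohomology splits according to the level.

\subsection{Organization of the paper}
Section \ref{sec:basic} collects the facts on Gale duality and the $g$-matrix that we need. In Section \ref{sec:weights} we introduce the numbers $H_{j,k}$ and express face numbers in terms of them. Section \ref{sec:bounded} contains the main estimate (Proposition \ref{prop:main}). Theorems \ref{thm:convex} and \ref{thm:exact} are deduced in Section \ref{sec:levels}. In Section \ref{sec:radon} we prove Theorem \ref{thm:balanced} and Corollary \ref{cor:crossing}, and we end with two questions.

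\section{Some basic facts}\label{sec:basic}

A \emph{Gale dual} $V^*$ of $V$ is a configuration of $n$ vectors of rank $c$ whose row space is the orthogonal complement of the row space of $V$. Its faces are the sign vectors of the non-zero linear dependencies of $V$. For $Z\subset[n]$ with $|Z|<r$, the \emph{contraction} $V/Z$ is obtained by projecting the vectors $v_e$, $e\notin Z$, onto $\{v_e:e\in Z\}^\perp$. It has $n-|Z|$ vectors and rank $r-|Z|$. We call $V$ \emph{acyclic} if $(+,\dots,+)$ is a tope.

\begin{remark}\label{rem:basic}
The following facts are standard; see \cite{Zie}.
\begin{enumerate}[(a)]
\item Replacing some zeros of a face $\sigma$ by arbitrary signs gives a face $\tau$. We then write $\sigma\le\tau$; this means that $\sigma$ lies in the closure of $\tau$.
\item The faces of $V/Z$ are the faces of $V$ that vanish on $Z$, with the same dimensions and levels.
\item Each element of $\{+,-\}^n$ is a tope of exactly one of $V$ and $V^*$. This is Gordan's theorem together with (a). In particular, if $V$ is acyclic then $V^*$ has no face of level $0$.
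\item The topes of $C(n,r)$ are the sign vectors with at most $r-1$ sign changes. Every face of $C(n,r)^*$ has at least $r$ sign changes, so its level is at least $r/2$.
\end{enumerate}
\end{remark}

Let $f_V(x,y)=\sum_\sigma x^{z(\sigma)}y^{q(\sigma)}$, the sum being over all faces of $V$.

\begin{theorem}[Streltsova and Wagner \cite{SW1}]\label{thm:SW}
To each pair $V,W$ of configurations of $n$ vectors of rank $r$ one can assign integers $g_{j,k}=g_{j,k}(V\to W)$, $0\le j\le r$, $0\le k\le c$, such that
\begin{gather}
g_{j,k}=-g_{r-j,k}=-g_{j,c-k},\label{eq:skew}\\
f_W(x,y)-f_V(x,y)=\sum_{j,k}g_{j,k}\,(x+y)^j(1+x)^{r-j}y^k,\label{eq:fg}\\
g_{j,k}(V\to W)=-g_{k,j}(V^*\to W^*).\label{eq:gale}
\end{gather}
\end{theorem}

We recall where these numbers come from. Move $V$ to $W$ along a generic path. Each time that $r$ vectors become dependent, an antipodal pair of simplicial topes is replaced by another. Such a tope has type $(j,k)$ if it has $j$ negative entries among these $r$ vectors and $k$ among the others, and $g_{j,k}$ is the net number of topes of type $(j,k)$ that are created. By Remark \ref{rem:basic}(c), a tope created on one side of the duality is destroyed on the other, where its type is $(k,j)$.

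\section{Weighted face numbers}\label{sec:weights}

Let $0\le j\le d$ and $0\le k\le c$, and write $j'=d-j$. We give each face $\sigma$ of level $q\le k$ the weight
\begin{equation}\label{eq:weight}
w_{j,k}(\sigma)=(-1)^{\dim\sigma-j}\binom{\dim\sigma+k-q}{j}\binom{k-q+j'}{j'},
\end{equation}
and we give weight $0$ to the faces of higher level. For a set $\Sigma$ of faces, put
$$H_{j,k}(\Sigma)=\sum_{\sigma\in\Sigma}w_{j,k}(\sigma).$$
When $\Sigma$ is the set of all faces we write $H_{j,k}(V)$. For example, $(H_{j,0}(V))_j$ is the $h$-vector of the simple polytope formed by the faces of level $0$.

\subsection{Relation with the $g$-matrix}

\begin{lemma}\label{lem:Hg}
Let $0\le j\le d$ and $0\le k\le c$. Then,
$$H_{j,k}(W)-H_{j,k}(V)=\sum_{i=0}^{j}g_{i,k}(V\to W).$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be the linear functional that sends $x^zy^q$ to the right side of \eqref{eq:weight} with $\dim\sigma=d-z$ if $q\le k$, and to $0$ if $q>k$. Here $\binom{t}{j}$ is read as a polynomial in $t$, so that $z=r$ is allowed. Thus $H_{j,k}(V)=\Lambda(f_V)$.

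We evaluate $\Lambda$ on $(x+y)^i(1+x)^{r-i}y^l$. The value is $0$ if $l>k$. If $u=k-l\ge0$, expanding the two powers gives
$$(-1)^{i+j'}\Biggl[\sum_a(-1)^a\binom{r-i}{a}\binom{d-i+u-a}{j}\Biggr]\Biggl[\sum_{b\le u}(-1)^b\binom ib\binom{u-b+j'}{j'}\Biggr].$$
Put $t=i-j'-1$. The first bracket is a finite difference of order $r-i$. It is $0$ if $t<0$, and it is $\binom{u-1}{t}$ otherwise. The second bracket is the coefficient of $y^u$ in $(1-y)^{t}$. If $u\ge1$, a non-zero product would require both $0\le t\le u-1$ and $u\le t$, which is impossible. If $u=0$ and $t\ge0$, the value is $(-1)^{t+1}\binom{-1}{t}=-1$.

So the value is $-1$ when $l=k$ and $i\ge r-j$, and it is $0$ otherwise. By \eqref{eq:fg} and \eqref{eq:skew}, we get $\Lambda(f_W-f_V)=-\sum_{i\ge r-j}g_{i,k}=\sum_{i\le j}g_{i,k}$.
\end{proof}

For a given $V$, let $C=C(n,r)$ and
$$D_{j,k}=H_{j,k}(C)-H_{j,k}(V).$$
By \eqref{eq:skew} we have $\sum_{i=0}^rg_{i,k}=0$, so Lemma \ref{lem:Hg} gives
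\begin{equation}\label{eq:Dsym}
D_{j,k}=D_{d-j,k}.
\end{equation}
Summation by parts in \eqref{eq:fg} gives
\begin{equation}\label{eq:fD}
\frac{f_C(x,y)-f_V(x,y)}{1-y}=\sum_{j=0}^{d}\sum_{l=0}^{c}D_{j,l}\,(x+y)^j(1+x)^{d-j}y^l .
\end{equation}
The coefficient of $x^sy^k$ on the left is $f_{s,\le k}(C)-f_{s,\le k}(V)$.

\subsection{The cyclic configuration}
The next lemma is needed only for Theorem \ref{thm:exact}.

\begin{lemma}\label{lem:cyclic}
Let $2j\le d$ and $2k<c$. Then,
$$H_{j,k}(C(n,r))=\binom{c-k+j}{j}\binom{k+j'}{j'}.$$
\end{lemma}

\begin{proof}
We prove the formula, by induction on $j$, for every $V$ such that $V/Z$ is acyclic whenever $|Z|\le j$. The polynomials $\prod_{e\in Z}(t-e)^2$ show that $C(n,r)$ has this property.

Let $j=0$ and $V_0=C(n,c)^*$. By Remark \ref{rem:basic}(d) we have $H_{0,k}(V_0)=0$. Hence, by Lemma \ref{lem:Hg} and \eqref{eq:gale},
$$H_{0,k}(V)=g_{0,k}(V_0\to V)=-g_{k,0}(C(n,c)\to V^*).$$
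Since $V^*$ has no face of level $0$, Lemma \ref{lem:Hg} shows that this equals $h_k-h_{k-1}$, where $h$ is the $h$-vector of the cyclic polytope of $n$ points in $\R^{c-1}$ and $h_{-1}=0$. For $2i<c$ one has $h_i=\binom{r+i}{i}$, see \cite[Section 8.4]{Zie}. Thus $H_{0,k}(V)=\binom{k+d}{d}$.

For $j\ge1$ we use the identity
\begin{equation}\label{eq:contract}
\sum_{e=1}^nH_{j-1,k}(V/e)=j\,H_{j,k}(V)+(j'+1)H_{j-1,k}(V).
\end{equation}
To check it, take a face of dimension $i$ and level $k-u$ with $u\ge0$, and let $\omega=(-1)^{i-j+1}\binom{i+u}{j-1}\binom{u+j'}{j'}$. The face contributes $(d-i)\omega$ to the left side. It contributes $-(i+u-j+1)\omega+(u+j'+1)\omega$ to the right side, which is the same.

By induction, \eqref{eq:contract} gives
$$j\,H_{j,k}(V)=\bigl(n-(k+j'+1)\bigr)\binom{c-k+j-1}{j-1}\binom{k+j'}{j'}.$$
The first factor equals $c-k+j$, and the formula follows.
\end{proof}

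\section{Bounded faces}\label{sec:bounded}

Choose $v_0$ such that $(v_0,v_1,\dots,v_n)$ is still in general position. Let $\B$ be the set of faces of $V$ whose closure lies in the open hemisphere $\langle v_0,\xi\rangle>0$. We identify this hemisphere with the affine space $\{\langle v_0,\xi\rangle=1\}$. Then $V$ defines a simple arrangement of affine hyperplanes, and $\B$ is the complex of its bounded faces.

\begin{remark}\label{rem:contractible}
Let $R$ be a non-empty intersection of closed halfspaces bounded by hyperplanes of this arrangement (possibly the whole space). Then the faces of $\B$ contained in $R$ form a non-empty contractible complex. Indeed, $R$ is subdivided into polyhedra that contain no line, and each unbounded one deformation retracts onto its relative boundary. Performing these retractions in order of decreasing dimension retracts the convex set $R$ onto the union of its bounded faces.
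\end{remark}

\subsection{The main estimate}
We use the cohomology of line bundles on complex projective space \cite[Theorem III.5.1]{Har}. The bundle $\OO(a)$ on $\PP^j$ has Euler characteristic $\binom{a+j}{j}$, read as a polynomial in $a$. For $a\ge0$ its cohomology lies in degree $0$, and for $-j\le a\le-1$ it has no cohomology at all. The cohomology of $\OO(a,b)$ on a product of two projective spaces is given by the K\"unneth formula.

\begin{proposition}\label{prop:main}
Let $0\le j\le d$ and $0\le k\le c$. Then,
$$0\le H_{j,k}(\B)\le\binom{c-k+j}{j}\binom{k+j'}{j'}.$$
\end{proposition}

\begin{proof}
Let $Y=\PP^j\times\PP^{j'}$ and $a=c-k$. Choose linear forms $\alpha_1,\dots,\alpha_n$ on $\mathbb C^{j+1}$, any $j+1$ of which are independent, and linear forms $\beta_1,\dots,\beta_n$ on $\mathbb C^{j'+1}$, any $j'+1$ of which are independent. For a sign vector $\sigma$, with positive part $\sigma^+$ and negative part $\sigma^-$, put
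$$\mu_\sigma=\prod_{e\in\sigma^+}\alpha_e\prod_{e\in\sigma^-}\beta_e .$$
This is a section of $\OO(p(\sigma),q(\sigma))$ on $Y$, and $\mu_\sigma$ divides $\mu_\tau$ when $\sigma\le\tau$. We regard the zero sign vector as the empty face of $\B$, of dimension $-1$, and we define
$$F_i=\bigoplus_{\sigma\in\B,\ \dim\sigma=i}\OO\bigl(a-p(\sigma),\,k-q(\sigma)\bigr).$$
If $\sigma$ is a facet of $\tau$, we map the summand of $\tau$ to the summand of $\sigma$ by $\pm\mu_\tau/\mu_\sigma$, with the sign of the cellular boundary map. We obtain a complex of vector bundles
\begin{equation}\label{eq:complex}
0\to F_d\to\cdots\to F_0\to F_{-1}=\OO(a,k)\to0 .
\end{equation}

\emph{Step 1: the complex is exact.}
It is enough to show that its fibre at each point of $Y$ is exact. Fix a point. Let $J$ and $M$ be the sets of indices $e$ for which $\alpha_e$, respectively $\beta_e$, vanishes there. Then $|J|\le j$ and $|M|\le j'$.

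Call $(\sigma^+\cap J,\sigma^-\cap M)$ the \emph{pattern} of $\sigma$. Divide the basis vector of $\sigma$ by the product of the non-zero factors of $\mu_\sigma$. The differential of the fibre then becomes the augmented cellular boundary map, with the terms that change the pattern omitted. So the fibre is a direct sum of complexes $K(J',M')$, one for each pattern $(J',M')$ with $J'\subseteq J$ and $M'\subseteq M$.

The faces whose pattern is contained in $(J',M')$ are those lying in
$$R=\{\xi:\ \langle v_e,\xi\rangle\le0\text{ for }e\in J\setminus J',\ \ \langle v_e,\xi\rangle\ge0\text{ for }e\in M\setminus M'\}.$$
At most $j+j'=d$ hyperplanes occur here. By general position they have a common point in the affine space, so $R\neq\emptyset$. By Remark \ref{rem:contractible}, the augmented chain complex of these faces is exact. That complex has a filtration whose quotients are the $K(J'',M'')$ with $J''\subseteq J'$ and $M''\subseteq M'$. By induction on $|J'|+|M'|$, every $K(J',M')$ is exact.

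\emph{Step 2: the cohomology splits.}
Let $F$ be the complex $F_d\to\cdots\to F_0$, with $F_i$ in cohomological degree $-i$. By Step 1, its hypercohomology $\mathbb H^*(F)$ is $H^*(Y,\OO(a,k))$. It therefore lies in degree $0$ and has dimension $\binom{a+j}{j}\binom{k+j'}{j'}$.

The summands with $q(\sigma)\le k$ form a subcomplex $F'$, and those with $p(\sigma)\le a$ form a subcomplex $F''$. Every non-empty face satisfies
$$a+k+1\le p(\sigma)+q(\sigma)\le n=a+k+j+j'+1 .$$
By the first inequality, $F'$ and $F''$ have no summand in common. A summand that lies in neither of them is $\OO(-t,-t')$ with $t,t'\ge1$, and $t+t'\le j+j'+1$ by the second inequality. Hence $t\le j$ or $t'\le j'$, and this summand has no cohomology. It follows that $F/(F'\oplus F'')$ has no hypercohomology, and so
$$\mathbb H^*(F')\oplus\mathbb H^*(F'')\cong\mathbb H^*(F).$$
Thus $\mathbb H^*(F')$ lies in degree $0$, and $0\le\chi(F')\le\binom{a+j}{j}\binom{k+j'}{j'}$.

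\emph{Step 3: the Euler characteristic.}
If $\sigma$ has level $q\le k$, then $p(\sigma)-a-1=\dim\sigma+k-q$. Therefore
$$\chi\bigl(\OO(a-p(\sigma),k-q)\bigr)=(-1)^j\binom{\dim\sigma+k-q}{j}\binom{k-q+j'}{j'}.$$
Multiplying by $(-1)^{\dim\sigma}$ and summing gives $\chi(F')=H_{j,k}(\B)$.
\end{proof}

\subsection{The whole sphere}
The faces outside $\B$ can be accounted for by the bounded complex $-\B$ of the opposite hemisphere.

\begin{proposition}\label{prop:nonneg}
Let $0\le j\le d$ and $0\le k\le c$. Then,
$$H_{j,k}(V)=H_{j,k}(\B)+H_{j',k}(-\B)\ge0 .$$
\end{proposition}

\begin{proof}
Let $\sigma$ be a face of dimension $i$ and level $k-u$, and let $z=d-i$. We claim that
\begin{equation}\label{eq:local}
\sum_{\tau\ge\sigma}w_{j',k}(\tau)=(-1)^iw_{j,k}(\sigma).
\end{equation}
Both sides vanish if $u<0$. Otherwise, we sort the faces $\tau$ by their numbers $a$ and $b$ of new positive and negative entries. The left side becomes
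\begin{multline*}
\sum_{b\le u}\sum_a(-1)^{i+a+b-j'}\binom zb\binom{z-b}{a}\binom{i+u+a}{j'}\binom{u-b+j}{j}\\
=(-1)^j\sum_{b\le u}\binom zb\binom{i+u}{i-j+b}\binom{u-b+j}{j}.
\end{multline*}
If $i+u<j$, this is $0$, and so is $w_{j,k}(\sigma)$. If $i+u\ge j$, the last two factors have product $\binom{i+u}{j}\binom{i+u-j}{u-b}$. Vandermonde's identity then gives $(-1)^j\binom{i+u}{j}\binom{u+j'}{j'}$, which proves \eqref{eq:local}.

No vertex lies on the equator $\langle v_0,\xi\rangle=0$. So the set $\U$ of faces outside $\B$ consists of the faces that meet the opposite open hemisphere, that is, of the faces of the affine arrangement there. For $\tau\in\U$, Euler's relation for polyhedra without lines says that $\sum_{\sigma\in\U,\,\sigma\le\tau}(-1)^{\dim\sigma}$ is $1$ if $\tau\in-\B$ and $0$ otherwise. Together with \eqref{eq:local}, this gives
$$H_{j',k}(-\B)=\sum_{\sigma\in\U}(-1)^{\dim\sigma}\sum_{\tau\ge\sigma}w_{j',k}(\tau)=H_{j,k}(\U).$$
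The equality follows. The inequality is Proposition \ref{prop:main}, applied with $v_0$ and with $-v_0$.
\end{proof}

\section{Upper bounds for levels}\label{sec:levels}

\subsection{Proof of Theorem \ref{thm:convex}}
Gale duality turns the lower bound of Proposition \ref{prop:nonneg} into an upper bound.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Put $E_{j,k}=\sum_{l\le k}D_{j,l}$. By Lemma \ref{lem:Hg} and \eqref{eq:skew}, $E_{j,c}=0$. Let $k<c$ and $2j\le d$. We apply Lemma \ref{lem:Hg}, then \eqref{eq:gale}, and then Lemma \ref{lem:Hg} for the Gale duals:
$$E_{j,k}=\sum_{i\le j}\sum_{l\le k}g_{i,l}(V\to C)=-\sum_{i\le j}\sum_{l\le k}g_{l,i}(V^*\to C^*)=\sum_{i\le j}\bigl(H_{k,i}(V^*)-H_{k,i}(C^*)\bigr).$$
Here $i<r/2$, so $H_{k,i}(C^*)=0$ by Remark \ref{rem:basic}(d). Also $H_{k,i}(V^*)\ge0$ by Proposition \ref{prop:nonneg}. Thus $E_{j,k}\ge0$, and by \eqref{eq:Dsym} this holds for all $0\le j\le d$.

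Dividing \eqref{eq:fD} by $1-y$, we find that
$$\frac{f_C(x,y)-f_V(x,y)}{(1-y)^2}=\sum_{j=0}^d\sum_{k=0}^{c-1}E_{j,k}\,(x+y)^j(1+x)^{d-j}y^k$$
is a polynomial with non-negative coefficients. Its coefficient of $x^sy^k$ is $\sum_{l\le k}\bigl(f_{s,\le l}(C)-f_{s,\le l}(V)\bigr)$. This proves the first assertion, with equality for all large $k$.

The first assertion is the second one for $\varphi_k(q)=\max\{k+1-q,0\}$. The equality for large $k$ shows that affine functions give the same sum for $V$ and for $C$. On $\{0,\dots,n\}$, every convex function is an affine function plus a non-negative combination of the $\varphi_k$, and the second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
We need a variant of the usual centerpoint argument.

\begin{lemma}\label{lem:helly}
If $n>(r+1)k$, then $v_0$ can be chosen so that $\B$ contains every face of level at most $k$.
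\end{lemma}

\begin{proof}
The vertices of a face of level at most $k$ also have level at most $k$. So it is enough to show that all the vertices of level at most $k$ lie in one open hemisphere, which can then be perturbed to a generic one.

Suppose that they do not. Take a minimal set $\xi_1,\dots,\xi_t$ of them with the origin in its convex hull. Then $2\le t\le r+1$, the $\xi_i$ span a subspace of dimension $t-1$, and they satisfy a linear dependency with positive coefficients. At most $r-t+1$ of the vectors $v_e$ are orthogonal to this subspace. Each of the others has a negative inner product with some $\xi_i$. Hence $tk\ge c+t-1$, that is, $t(k-1)\ge c-1\ge0$. So $k\ge1$ and $(r+1)(k-1)\ge c-1$, which contradicts $n>(r+1)k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $2k<c$ and $n>(r+1)k$, and choose $v_0$ as in Lemma \ref{lem:helly}. For $l\le k$ and $2j\le d$, Proposition \ref{prop:main} and Lemma \ref{lem:cyclic} give
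$$H_{j,l}(V)=H_{j,l}(\B)\le H_{j,l}(C).$$
By \eqref{eq:Dsym}, $D_{j,l}\ge0$ for all $j$ and all $l\le k$. Only these numbers enter the coefficient of $x^sy^k$ in \eqref{eq:fD}, so that coefficient is non-negative.

Finally, $2k<c$ implies $n>(r+1)k$ when $k\le1$, and it forces $k\le1$ when $c\le4$.
\end{proof}

\section{Balanced Radon partitions}\label{sec:radon}

Let $\rho_q(V)$ be the proportion of the $\binom nq$ elements of $\{+,-\}^n$ with $q$ negative entries that are topes of $V$, and let
$$\theta(n,r)=\Phi\Bigl(\frac{2r-n}{\sqrt n}\Bigr).$$
By Remark \ref{rem:basic}(c) and the symmetry of $\Phi$,
\begin{equation}\label{eq:complement}
\rho_q(V)+\rho_q(V^*)=1=\theta(n,r)+\theta(n,c).
\end{equation}
We show that $\rho_q(V)$ is close to $\theta(n,r)$, first on average over $q$ and then at the middle level.

\subsection{Averages over several levels}

\begin{lemma}\label{lem:runs}
Let $0\le q\le n$ and $\eta_q=1+(q-n/2)^2/n$. Then,
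$$\rho_q(C(n,r))=\theta(n,r)+O(\eta_q/\sqrt n).$$
\end{lemma}

\begin{proof}
We may assume that $n$ is large and $\eta_q\le\sqrt n$. Put $p=n-q$. Let $N$ be the number of maximal runs of negative entries in a uniformly random element of $\{+,-\}^n$ with $q$ negative entries. The number of sign changes lies between $2N-2$ and $2N$. By Remark \ref{rem:basic}(d),
$$\Pr(2N\le r-1)\le\rho_q(C(n,r))\le\Pr(2N\le r+1).$$
Exactly $\binom{p+1}{t}\binom{q-1}{q-t}$ sign vectors have $N=t$. So $N$ is hypergeometric, with
$$\mathbb E N=\frac{q(p+1)}{n}=\frac n4+O(\eta_q),\qquad \operatorname{Var}N=\frac{pq(p+1)(q-1)}{n^2(n-1)}=\frac n{16}+O(\eta_q).$$
A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM}. By the Berry--Esseen theorem, the distribution function of $N$ is within $O(1/\sqrt n)$ of the normal one with the same mean and variance. Replacing these by $n/4$ and $n/16$ changes the latter by $O(\eta_q/\sqrt n)$, and the lemma follows.
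\end{proof}

\begin{lemma}\label{lem:average}
Let $V$ be a configuration of $n$ vectors of rank $r$, and let $|k-n/2|\le\sqrt n$. Then,
$$\sum_{q=0}^n\binom nq\,|q-k|\,\bigl(\rho_q(V)-\theta(n,r)\bigr)=O(2^n).$$
\end{lemma}

\begin{proof}
Call the sum $S(V)$. The function $|q-k|$ is convex, so Theorem \ref{thm:convex} with $s=0$ gives $S(V)\le S(C(n,r))$. The first three absolute central moments of the binomial distribution are $O(n^{1/2})$, $O(n)$ and $O(n^{3/2})$. Hence $\sum_q\binom nq|q-k|\,\eta_q=O(2^n\sqrt n)$, and Lemma \ref{lem:runs} gives $S(C(n,r))=O(2^n)$.

The same upper bound holds for $S(V^*)$. By \eqref{eq:complement}, $S(V^*)=-S(V)$, which gives the lower bound.
\end{proof}

\subsection{The middle level}
We pass from nearby levels to the middle one by contracting a few elements. For point sets, this corresponds to enlarging a crossing pair of smaller simplices, as is done in \cite{AS,AGSV}.

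\begin{proposition}\label{prop:middle}
Let $V$ be a configuration of $n=2m$ vectors of rank $r$. Then,
$$\rho_m(V)=\theta(n,r)+O(n^{-1/6}).$$
\end{proposition}

\begin{proof}
By \eqref{eq:complement}, it is enough to prove $\rho_m(V)\ge\theta(n,r)-O(n^{-1/6})$ for every $V$. Let $n$ be large, and put $w=\lceil n^{1/3}\rceil$ and $n'=n-2w$. If $r\le2w$, then $\theta(n,r)$ is exponentially small and there is nothing to prove. So let $r>2w$.

Fix $q$ with $m-2w\le q\le m$. Choose a uniformly random $\sigma\in\{+,-\}^n$ with $m$ negative entries. Then choose uniformly a set $Z$ of $2w$ positions, exactly $m-q$ of which are negative in $\sigma$. By symmetry, $Z$ is a uniformly random $2w$-subset of $[n]$. Given $Z$, the restriction of $\sigma$ to $[n]\setminus Z$ is uniform among the sign vectors with $q$ negative entries. If this restriction is a tope of $V/Z$, then $\sigma$ is a tope of $V$, by Remark \ref{rem:basic}(a) and (b). Therefore
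\begin{equation}\label{eq:extend}
\rho_m(V)\ge\mathbb E_Z\,\rho_q(V/Z)\qquad\text{whenever }|q-n'/2|\le w .
\end{equation}

Put $k=n'/2$, and consider the function
$$T(q)=\max\{w-|q-k|,0\}=\tfrac12|q-k-w|+\tfrac12|q-k+w|-|q-k| .$$
Since $w\le\sqrt{n'}$, the sum $L=\sum_q\binom{n'}{q}T(q)$ is $\Omega(w^22^{n'}/\sqrt n)$. For each $Z$, three applications of Lemma \ref{lem:average} to $V/Z$ give
$$\sum_q\binom{n'}{q}T(q)\,\rho_q(V/Z)=L\,\theta(n',r-2w)+O(2^{n'}).$$
We average \eqref{eq:extend} with the weights $\binom{n'}{q}T(q)/L$ and obtain
$$\rho_m(V)\ge\theta(n',r-2w)-O(\sqrt n/w^2).$$
Finally,
$$\theta(n',r-2w)=\Phi\Bigl(\frac{2r-n-2w}{\sqrt{n-2w}}\Bigr)=\theta(n,r)+O(w/\sqrt n),$$
because $\Phi'(t)$ and $t\,\Phi'(t)$ are bounded. Both error terms are $O(n^{-1/6})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Let $V$ consist of the vectors $(1,x)$, $x\in X$. The partition $(A,X\setminus A)$ is a Radon partition exactly when no hyperplane strictly separates its parts. By Remark \ref{rem:basic}(c), this means that the sign vector with negative part $A$ is a tope of $V^*$. So $b(X)=\rho_m(V^*)$. Since $V^*$ has rank $2m-d-1\ge1$, Proposition \ref{prop:middle} gives
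$$b(X)=\Phi\Bigl(\frac{2m-2d-2}{\sqrt{2m}}\Bigr)+O(m^{-1/6})=\Phi\Bigl((m-d)\sqrt{2/m}\Bigr)+O(m^{-1/6}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crossing}]
Let $X$ be a set of $2d$ vertices of the drawing. As in the last proof, every Radon partition of $X$ is given by an affine dependency with no zero coefficient. Hence two complementary hyperedges in $X$ cross if and only if they form a Radon partition. So $X$ carries $\frac12b(X)\binom{2d}{d}$ crossing pairs, and $b(X)=\frac12+O(d^{-1/6})$ by Theorem \ref{thm:balanced} with $m=d$. The result follows by summing over all $X$.
\end{proof}

\subsection{Two questions}
For points on the moment curve, Lemma \ref{lem:runs} gives the error term $O(m^{-1/2})$.

\begin{question}
Does Theorem \ref{thm:balanced} hold with the error term $O(m^{-1/2})$ for every $X$?
\end{question}

By \eqref{eq:Dsym}, \eqref{eq:fD} and Lemma \ref{lem:cyclic}, a positive answer to the next question would give all of Conjecture \ref{conj:ELW}. The computation in the proof of Lemma \ref{lem:cyclic} shows that its case $j=0$ is the generalized lower bound inequality $h_k\ge h_{k-1}$ for simplicial polytopes.

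\begin{question}
Let $2j\le d$ and $2k<c$. Does the upper bound of Proposition \ref{prop:main} remain true with $H_{j,k}(V)$ in place of $H_{j,k}(\B)$?
\end{question}

\end{document}
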